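\documentclass{amsart}
\usepackage{amssymb}
\title[A product formula for Catalan symbols]{A product formula for the interpolation of Catalan symbols in a local field of positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC: 11S31, 11S80}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\OO}{{\mathcal{O}}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\mm}{{\mathfrak{m}}}
\newcommand{\one}{{\mathbf{1}}}
\newcommand{\sh}{{\mathrm{sh}}}
\newcommand{\ab}{{\mathrm{ab}}}
\newcommand{\perf}{{\mathrm{perf}}}
\newcommand{\norm}[1]{{\Vert #1\Vert}}
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Proposition}[subsection]{Proposition}
\newtheorem{Subtheorem}[subsubsection]{Theorem}
\newtheorem{Lemma}[subsubsection]{Lemma}
\newtheorem{Corollary}[subsubsection]{Corollary}

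\begin{document}

\begin{abstract}
Let $k$ be a local field of positive characteristic. Anderson proved that suitable ratios of products of lattice points in a growing box in $k$ are interpolated by two-variable power series, with prescribed orders of vanishing and leading coefficients. We give a short proof of the full theorem. The interpolating series is constructed as a single product over the lattice, each factor being the difference of two points of a Lubin-Tate module. Beyond Lubin-Tate theory, the proof uses only Poisson summation and Weierstrass preparation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The interpolation problem}

\subsubsection{Products of lattice points}
Let $k=\FF_q((\pi))$ have characteristic $p$. Let $L\subset k$ be a cocompact discrete subgroup and $U\subset k$ an open compact subgroup. In \cite{Catalan}, Anderson asked how the product of the nonzero elements of the finite set
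$$(\ell+L)\cap a(w+U)\qquad(\ell,w\in k)$$
varies with $a\in k^\times$. Ratios of such products are encoded by $\ZZ[1/p]$-linear combinations $\Phi$ of the functions $\one_{\ell+L}(x)\one_{w+U}(y)$. The \emph{theta symbol} $\Theta(a,\Phi)$ counts the points involved. The \emph{Catalan symbol} $\binom{a}{\Phi}$ is their product, multiplied by a similar product for a Fourier transform $\hat\Phi$. The second product equals $1$ when $\norm a$ is large.

\subsubsection{An example}
Take $L=\pi^{-1}\FF_q[\pi^{-1}]$. One of the identities in \cite[\S5]{Catalan} reads
$$\prod_{x\in L,\ \norm x\le q^N}\frac{\pi+x}{1+x}=\pi+\pi^q+\dots+\pi^{q^N}\qquad(N\ge0).$$
The right side is the value of $\sum_{i\ge0}(X-Y^q)^{q^i}$ at $(\pi,\pi^{q^N})$. Anderson's main result \cite[Thm.\ 6.1]{Catalan} says that this behavior is general. Our purpose is to reprove that result.

\subsection{The product formula}
Let $\rho$ be the reciprocity map of local class field theory, and form the Fourier transform with the differential $d\pi$. The substance of the interpolation theorem is the following statement.

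\begin{Subtheorem}\label{thm:intro}
Suppose that $\Phi$ and $\hat\Phi$ are $\ZZ$-valued and that $\Theta(\cdot,\Phi)$ is nonnegative with compact support in $k^\times$. Then there are a Lubin-Tate torsion point $\xi$ and a series $F\in\FF_q[[X,Y]][X^{-1},Y^{-1}]$ such that for every $a\in k^\times$
$$F\big(X,(\rho(a)^{-1}\xi)^{\norm a}\big)=\binom{a}{\Phi}\,(\Pi(X)-\pi)^{\Theta(a,\Phi)}+(\text{higher order terms})$$
at $X=\xi$. Here $\Pi\in\FF_q[[X]]$ is defined by $\Pi(\xi)=\pi$.
\end{Subtheorem}

\noindent This is part (i) of Theorem~\ref{thm:main}. Part (ii), which follows from it in a few lines, is Anderson's theorem.

\subsubsection{Sketch of the proof}
We fix $Y=\xi$ and look for a function of $X$ on the open unit disc. Its order and leading coefficient are prescribed at certain points $\zeta_a$. After rescaling we may take $U=\OO=\FF_q[[\pi]]$. The function is then
\begin{equation}\label{eq:intro}
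F(X,\xi)=\lim_{n\to\infty}\ \prod_{\norm x\le q^n}\ \prod_{w\in k/\OO}\big(Q_w(X)-P_x(X)\big)^{\Phi(x,w)}.
\end{equation}
Both $Q_w$ and $P_x$ are deformations of Lubin-Tate torsion points along the disc. The first stays torsion, while the second respects the action of $\OO$ on all of $k$.

The factor $Q_w-P_x$ vanishes at $\zeta_a$ exactly when $x\in a(w+\OO)$. Up to a Frobenius twist, its derivative there is a fixed multiple of $x$. So the vanishing factors produce the theta symbol and the product of lattice points. The other factors take torsion values. Grouped along affine hyperplanes, they produce the Fourier half of the Catalan symbol. Finally, a count of valuations locates all zeros of each factor, and this forces (\ref{eq:intro}) to converge.

\subsubsection{Relationship to earlier work}
The only earlier proof we know is the one in \cite{Catalan}. There a special family of examples is computed by means of the Moore, Ore and Jacobi-Trudi identities. An arbitrary lattice is approximated by lattices built from these examples. To divide one interpolating series by another, a Stirling formula derived from \cite{Stark} is compared with a second Stirling formula for power series. Formula (\ref{eq:intro}) treats all lattices at once. It needs no determinant identity, no Stirling formula and no approximation by special lattices. We take the definitions from \cite{Catalan} but use none of its results.

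A special case of the interpolating series appeared earlier as a $\tau$-function in \cite[Thm.\ 2.4.1]{Harmonic}. Global analogues are constructed from shtukas in \cite{Hyper}. The Fourier transform plays a related role in Ding's study of horospherical divisors \cite{Ding}.

\subsubsection{Sources of the ingredients}
The limit defining $P_x$ is the standard one behind Drinfeld's rigidity lemma and the universal cover of a formal group; see \cite[\S1.1]{Katz} and \cite[\S3.1]{SW}. The constant $\gamma$ of \S\ref{sec:gamma} comes from the generating series of a division tower. That series is used in \cite[\S5]{Catalan}, and its value is familiar from the $v$-adic period of the Carlitz module; see \cite{HS}. Identity (\ref{eq:ore}) is the basic identity of Ore-Elkies-Poonen duality \cite[\S4.14]{Goss}, \cite{Poonen}, on which Anderson also draws. Proposition~\ref{prop:slice} is a variant of his inversion rule for the rational Fourier transform. The passage from convergence of values to convergence of coefficients has a counterpart in \cite[\S6]{Catalan}. We have not found formula (\ref{eq:intro}) in the literature.

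\subsection{Organization of the paper}
In \S\ref{sec:symbols} and \S\ref{sec:shadow} we recall the definitions, prove a finite Fourier identity, and restate interpolation in one variable. In \S\ref{sec:factors} we study the factors of (\ref{eq:intro}). In \S\ref{sec:hyperplanes} we multiply torsion points over a hyperplane. In \S\ref{sec:main} we state and prove the theorem.

\section{The symbols of a rigged virtual lattice}\label{sec:symbols}

\subsection{Notation}

\subsubsection{Fields}
Fix a uniformizer $\pi$ of $k$, so that $k=\FF_q((\pi))$ and $\OO=\FF_q[[\pi]]$. Let $C$ be the completion of an algebraic closure of $k$, with valuation ring $\OO_C$ and maximal ideal $\mm$. We normalize by $\ord\pi=1$ and $\norm z=q^{-\ord z}$. Let $k_\perf$ and $k_\ab$ be the perfect and abelian closures of $k$ in $C$. Since $C$ is perfect, $z\mapsto z^\nu$ is a continuous endomorphism of $C^\times$ for each $\nu\in\ZZ[1/p]$.

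\subsubsection{Duality}
Fix a nonzero differential $\omega\in k\,d\pi$ and put
$$\langle x,y\rangle=\tr_{\FF_q/\FF_p}\Res(xy\,\omega)\in\FF_p.$$
This pairing identifies $k$ with its Pontryagin dual. We write $H^\perp$ for the annihilator of a subgroup $H$, and $\mu$ for the self-dual Haar measure. If $\omega=d\pi$, then $\OO^\perp=\OO$.

\subsection{Definitions}

\subsubsection{Rigged virtual lattices}
A \emph{rational rigged virtual lattice} is a finite $\ZZ[1/p]$-linear combination of functions on $k\times k$ of the form
\begin{equation}\label{eq:primitive}
\Phi(x,y)=\one_{\ell+L}(x)\,\one_{w+U}(y).
\end{equation}
Here $\ell,w\in k$, the subgroup $L$ is cocompact and discrete, and $U$ is a fractional ideal. We do not assume that $L$ is an $\FF_q$-subspace. For $b,c\in k^\times$ put $\Phi^{(b,c)}(x,y)=\norm b\Phi(x/b,y/c)$.

We also view $\Phi$ as a distribution, by summing in $x$ and integrating in $y$. In \cite{Catalan} the distribution is called $\Phi$ and the function $\Phi_*$.

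\subsubsection{The rational Fourier transform}
Put $\lambda_0=\one_{\{0\}}-\one_{\{1\}}$. Let $\hat\Phi$ be the transform of the distribution $\Phi$ by the kernel $\lambda_0(\langle y,y'\rangle-\langle x,x'\rangle)$. This is the transform $\mathcal G_0[\Phi]$ of \cite{Catalan}. For $\Phi$ as in (\ref{eq:primitive}) we have
\begin{equation}\label{eq:fourier}
\hat\Phi(x,y)=\frac{\mu(U)}{\mu(k/L)}\,\lambda_0\big(\langle w,y\rangle-\langle\ell,x\rangle\big)\,\one_{L^\perp}(x)\,\one_{U^\perp}(y).
\end{equation}
Indeed, with a nontrivial character of $\FF_p$ in place of $\lambda_0$ this is Poisson summation, and $\lambda_0$ is a linear combination of such characters. Since $\mu(U)/\mu(k/L)$ is a power of $p$, the transform $\hat\Phi$ is again a rational rigged virtual lattice.

\subsubsection{The symbols}
For $a\in k^\times$ put
$$\Theta(a,\Phi)=\sum_{x\in k}\Phi(x,x/a),\qquad
\binom a\Phi_{\!+}=\prod_{x\in k^\times}x^{\Phi(x,x/a)},$$
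$$\binom a\Phi=\binom a\Phi_{\!+}\binom{1/a}{\hat\Phi}_{\!+}^{\norm a}\in k_\perf^\times.$$
These sums and products are finite, and they are locally constant in $a$. For small $\norm a$ only $x=0$ can contribute, so
\begin{equation}\label{eq:small}
\Theta(a,\Phi)=\Phi(0,0),\qquad\binom a\Phi_{\!+}=1\qquad(\norm a\ll1).
\end{equation}
One calls $\Phi$ \emph{proper} if $\Theta(\cdot,\Phi)$ has compact support in $k^\times$, \emph{effective} if $\Theta(\cdot,\Phi)\ge0$, and \emph{separable} if $\Phi$ and $\hat\Phi$ are $\ZZ$-valued.

\subsubsection{Remark}
In \cite{Catalan} the trace may be taken to any subfield $\FF\subset\FF_q$, giving a transform $\hat\Phi_\FF$. The Catalan symbol is the same. To see this, put $n_v=-\lambda_0(\tr_{\FF/\FF_p}v)$ for $v\in\FF^\times$. Then $\lambda_0(\tr_{\FF/\FF_p}s)=\sum_vn_v\lambda_0(s/v)$ for $s\in\FF$, so $\hat\Phi(x,y)=\sum_vn_v\hat\Phi_\FF(x/v,y/v)$. Now $\sum n_v=1$. Also $\prod v^{n_v}=1$, because the elements of trace $1$ have product $1$, as do the nonzero elements of trace $0$.

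\begin{Proposition}\label{prop:slice}
Define $\kappa=1-p\one_{\{1\}}:\FF_p\to\ZZ$. For every rational rigged virtual lattice $\Phi$ and all $a\in k^\times$ and $t\in k$,
\begin{equation}\label{eq:slice}
\sum_{x\in k}\Phi(x,x/a+t)=\norm a\sum_{b\in k}\hat\Phi(b/a,b)\,\kappa(\langle b,t\rangle).
\end{equation}
\end{Proposition}

\begin{proof}
We may take $\Phi$ as in (\ref{eq:primitive}). Put
$$H=a^{-1}L+U,\qquad N=\#(a^{-1}L\cap U),\qquad t_0=w-\ell/a.$$
The left side is $N\one_H(t-t_0)$. We have $\norm a\mu(U)/\mu(k/L)=N/[k:H]$. So by (\ref{eq:fourier}) the right side is $N$ times the average of $\lambda_0(\langle b,t_0\rangle)\kappa(\langle b,t\rangle)$ over $b\in H^\perp$.

Regard $t$ and $t_0$ as vectors in the finite $\FF_p$-space $k/H$, whose dual is $H^\perp$. If $t\notin\FF_pt_0$, the average is $0$, because $\kappa$ has sum $0$. If $t=t_0=0$, it is $1$. If $t_0\ne0$ and $t=st_0$, it is $(\kappa(0)-\kappa(s))/p=\one_{\{1\}}(s)$. In each case it equals $\one_H(t-t_0)$.
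\end{proof}

\subsection{Consequences}
Taking $t=0$ gives
\begin{equation}\label{eq:poisson}
\Theta(a,\Phi)=\norm a\,\Theta(1/a,\hat\Phi).
\end{equation}
Together with (\ref{eq:small}) this shows that
\begin{equation}\label{eq:proper}
\Phi(0,0)=\hat\Phi(0,0)=0\qquad\text{if $\Phi$ is proper.}
\end{equation}

\section{Interpolability in one variable}\label{sec:shadow}

\subsection{Background from Lubin-Tate theory}

\subsubsection{Torsion points}
Normalize the reciprocity map $\rho:k^\times\to\Gal(k_\ab/k)$ so that $\rho(a)$ acts on $\overline\FF_q$ by $z\mapsto z^{\norm a}$. Let $[\pi^m](S)$ be the $m$-th iterate of $\pi S+S^q$. We use the following facts from \cite{LT}.

There is an $\FF_q$-linear map $e:k\to k_\ab$ with kernel $\OO$ such that
\begin{equation}\label{eq:e}
e(\pi x)=\pi e(x)+e(x)^q,\qquad\rho(u\pi^j)e(x)=e(ux)\quad(u\in\OO^\times,\ j\in\ZZ),
\end{equation}
\begin{equation}\label{eq:orde}
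\ord e(x)=\frac q{(q-1)\norm x}\qquad(x\notin\OO).
\end{equation}
It maps $A_m=\pi^{-m}\OO/\OO$ bijectively to the set of roots of $[\pi^m]$. For $M\ge1$, the point $\xi=e(\pi^{-M})$ is a uniformizer of the totally ramified extension $K=k(\xi)$ of $k$. Thus $K=\FF_q((\xi))$, and $K$ contains $e(A_M)$. We keep $M$, $\xi$ and $K$ fixed until \S\ref{sec:main}.

\subsubsection{The points $\zeta_a$}
For $a\in k^\times$ put
$$\sigma_az=(\rho(a)^{-1}z)^{\norm a}.$$
This defines an action of $k^\times$ by continuous $\FF_q$-algebra automorphisms on the completed perfect closure of $k_\ab$. On $k_\perf$ we have $\sigma_az=z^{\norm a}$. Put
$$\zeta_a=\sigma_a^{-1}\xi,\qquad V=1+\pi^M\OO.$$
If $a=u\pi^j$ with $u\in\OO^\times$, then $\zeta_a=e(u\pi^{-M})^{q^j}$. Hence $\zeta_a=\zeta_{a'}$ if and only if $a/a'\in V$, and
\begin{equation}\label{eq:ordzeta}
\ord\zeta_a=\frac{\ord\xi}{\norm a}=\frac q{q-1}\cdot\frac{q^{-M}}{\norm a}.
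\end{equation}

\subsubsection{Leading coefficients}
Define $\Pi\in X\FF_q[[X]]$ by $\Pi(\xi)=\pi$. Then $\Pi(\zeta_a)=\sigma_a^{-1}\pi$. Since $K/k$ is separable, $\Pi'\ne0$. A nonzero power series over $\FF_q$ has no zero in $\mm\setminus\{0\}$. So $\Pi(X)-\Pi(z)$ is a local parameter at every $z\in\mm\setminus\{0\}$. The \emph{leading coefficient} of a meromorphic function at $z$ is always taken with respect to this parameter.

\subsection{Definitions}

\subsubsection{Gadgets and shadow symbols}
Put $\Lambda=\FF_q[[X,Y]][X^{-1},Y^{-1}]$. For $\norm b\ge1$ define $W_b\in X\FF_q[[X]]$ by $W_b(\xi)=\sigma_b\xi$. For $F\in\Lambda$ and $\norm b,\norm c\ge1$ put
$$F^{[b,c]}=F(W_b(X),W_c(Y)).$$
The pair $(F,\xi)$ is an \emph{interpolating gadget} if $F\ne0$ and $F^{[b,b]}=F^{\norm b}$ whenever $\norm b\ge1$.

Given a gadget and $a\in k^\times$, write $a=c/b$ with $\norm b,\norm c\ge1$. Let $j$ be the multiplicity of $X-Y$ in $F^{[b,c]}$. The \emph{shadow symbols} are defined by
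\begin{equation}\label{eq:shadow}
\Theta_\sh(a,F,\xi)=\frac j{\norm b},\qquad
\binom a{F,\xi}_{\!\sh}^{\norm b}=\left(\frac{d\pi/\omega}{\Pi'(\xi)}\right)^{j}\left.\frac{F^{[b,c]}}{(X-Y)^j}\right|_{X=Y=\xi}.
\end{equation}
Our computation of them will be valid for every choice of $b$ and $c$.

\subsubsection{Interpolability}
A proper $\Phi$ is \emph{yoked} to a gadget $(F,\xi)$ if
$$\Theta(a,\Phi)=\Theta_\sh(a,F,\xi),\qquad\binom a\Phi=\binom a{F,\xi}_{\!\sh}\qquad\text{for all $a\in k^\times$.}$$
It is \emph{strictly interpolable} if it is yoked to some gadget. A finite sum $\sum\alpha_i\Phi_i^{(b_i,c_i)}$, with $\alpha_i\in\ZZ[1/p]$ and each $\Phi_i$ strictly interpolable, is called \emph{interpolable}.

These are the definitions of \cite[\S\S3.4, 3.5, 4.1]{Catalan}, except that Anderson admits more general points $\xi$, and coefficients in finite extensions of $\FF_q$. Admitting fewer gadgets can only strengthen the theorem.

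\begin{Proposition}\label{prop:criterion}
Let $\omega=d\pi$, let $\Phi$ be proper, and let $F\in\Lambda$. Suppose that for every $a\in k^\times$ the function $F(X,\xi)$ has order $\Theta(a,\Phi)$ and leading coefficient $\sigma_a^{-1}\binom a\Phi$ at $\zeta_a$. Then $(F,\xi)$ is an interpolating gadget yoked to $\Phi$.
\end{Proposition}

\begin{proof}
Applying $\sigma_a$ to the Taylor coefficients gives
\begin{equation}\label{eq:taylor}
F(X,\sigma_a\xi)=\binom a\Phi(\Pi(X)-\pi)^{\Theta(a,\Phi)}+\cdots\qquad\text{at $X=\xi$.}
\end{equation}
In particular $F(\xi,\sigma_a\xi)\in k_\perf$. For $\norm b\ge1$ we have $W_b(\sigma_a\xi)=\sigma_{ab}\xi$, and so
$$F^{[b,b]}(\xi,\sigma_a\xi)=\sigma_b\big(F(\xi,\sigma_a\xi)\big)=F(\xi,\sigma_a\xi)^{\norm b}.$$
The points $\sigma_a\xi$ accumulate at $0$, so the Laurent series $(F^{[b,b]}-F^{\norm b})(\xi,Y)$ is zero. The substitution $X=\xi$ is injective on $\Lambda$. Hence $(F,\xi)$ is a gadget.

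For $a=c/b$ it follows that
$$F^{[b,c]}(X,\xi)=F^{[b,b]}(X,\sigma_a\xi)=F(X,\sigma_a\xi)^{\norm b}.$$
The substitution $Y=\xi$ identifies $\FF_q[[X,Y]]$ with $\OO_K[[X]]$. So the integer $j$ in (\ref{eq:shadow}) is the order of this function at $X=\xi$. Comparing (\ref{eq:shadow}) with (\ref{eq:taylor}) now gives both equalities of symbols.
\end{proof}

\section{Two deformations of the torsion points}\label{sec:factors}

\subsection{Constructions}
Let $\phi$ be the $\FF_q$-linear operator $\phi(S)=\Pi S+S^q$ on $\OO_C[[X]]$.

\subsubsection{The series $Q_w$}
For $w\in A_M$ define $Q_w\in X\FF_q[[X]]$ by $Q_w(\xi)=e(w)$. Then
\begin{equation}\label{eq:Q}
Q_{\pi w}=\phi(Q_w),\qquad Q_w(\zeta_a)=\sigma_a^{-1}e(w).
\end{equation}

\subsubsection{The series $P_x$}
The ring $\OO_C[[X]]$ is complete for the ideal $I=(\pi,X)$, and $\phi(I^n)\subset I^{n+1}$ for $n\ge1$. By (\ref{eq:e}),
$$\phi(e(y/\pi))-e(y)=(\Pi-\pi)e(y/\pi)\in I\qquad(y\in k).$$
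Hence for $x\in k$ the limit
$$P_x=\lim_{n\to\infty}\phi^n\big(e(\pi^{-n}x)\big)\in\OO_C[[X]]$$
exists, and
\begin{equation}\label{eq:P}
P_{\pi x}=\phi(P_x),\qquad P_x\equiv e(x)\bmod I.
\end{equation}

\subsubsection{The constant $\gamma$}\label{sec:gamma}
Put
$$h_n=-\pi^ne(\pi^{-n-1}),\qquad h(Z)=\sum_{n\ge0}h_nZ^n,\qquad\gamma=h(1).$$
For $n\ge1$ we have $\ord h_n>n\ge\ord h_0$. So $h$ is invertible in the ring of power series whose coefficients tend to $0$. In particular $\gamma\ne0$.

\begin{Lemma}\label{lem:values}
We have $P_x(\zeta_a)=\sigma_a^{-1}e(x/a)$ for all $x\in k$ and $a\in k^\times$.
\end{Lemma}

\begin{proof}
Fix $a$, put $j=\ord a$, and let $\delta(x)$ be the difference of the two sides. The right side is $e(\pi^{-j}x)^{q^j}$. Since $e(y)^q\equiv e(\pi y)\bmod\pi$, it is congruent to $e(x)$ modulo $\pi^{\min(1,q^j)}$. The left side is congruent to $e(x)$ modulo $(\pi,\zeta_a)$. Thus $s=\sup_x\norm{\delta(x)}<1$.

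By (\ref{eq:e}) and (\ref{eq:P}) we have $\delta(\pi x)=\pi^{q^j}\delta(x)+\delta(x)^q$. Hence $s\le\max(\norm\pi^{q^j}s,s^q)$, which forces $s=0$.
\end{proof}

\begin{Proposition}\label{prop:factors}
Let $(x,w)\in k\times A_M$ be different from $(0,0)$, and put $D=Q_w-P_x$. Let $a\in k^\times$.
\begin{enumerate}
\item[(i)] We have $D(\zeta_a)=\sigma_a^{-1}e(w-x/a)$.
\item[(ii)] If $x/a\in w+\OO$, then $D$ has a simple zero at $\zeta_a$, with leading coefficient $\sigma_a^{-1}(\gamma x/a)$.
\item[(iii)] Every zero of $D$ in $\mm\setminus\{0\}$ arises as in \textup{(ii)}, and $D(0)\ne0$ if $x\ne0$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(i) Combine (\ref{eq:Q}) with Lemma~\ref{lem:values}.

(ii) Put $\partial=\Pi'(X)^{-1}d/dX$, so that $\partial\phi(S)=S+\Pi\,\partial S$. Then (\ref{eq:P}) and (\ref{eq:Q}) give
$$\partial P_x=P_{x/\pi}+\Pi\,\partial P_{x/\pi},\qquad\partial Q_w=-\Pi^{-1}Q_w+\Pi^{-1}\partial Q_{\pi w}.$$
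We evaluate at $\zeta_a$ and iterate. The first iteration converges, since $\norm{\partial P_y(\zeta_a)}\le\norm{\Pi'(\zeta_a)}^{-1}$ for all $y$. The second terminates. So at $\zeta_a$
$$\partial D=-\sum_{n<0}\Pi^nQ_{\pi^{-n-1}w}-\sum_{n\ge0}\Pi^nP_{\pi^{-n-1}x}.$$
As $w\equiv x/a\bmod\OO$, this value is $\sigma_a^{-1}\Gamma(x/a)$, where
$$\Gamma(y)=-\sum_{n\in\ZZ}\pi^ne(\pi^{-n-1}y).$$
The map $\Gamma$ is $\FF_q$-linear, is bounded on $\OO$, and satisfies $\Gamma(\pi y)=\pi\Gamma(y)$. It is therefore continuous and $k$-linear, and $\Gamma(y)=\Gamma(1)y=\gamma y$. Finally $x\ne0$, since otherwise $(x,w)=(0,0)$.

(iii) If $x=0$, then $D=Q_w$ is a nonzero series over $\FF_q$ and has no zero in $\mm\setminus\{0\}$. Let $x\ne0$. Then $D(0)=-\lim e(\pi^{-n}x)^{q^n}$, so by (\ref{eq:orde})
$$\ord D(0)=\frac q{(q-1)\norm x}.$$
If a series in $\OO_C[[X]]$ vanishes at $z\in\mm$, its quotient by $X-z$ lies in $\OO_C[[X]]$. Hence the valuations of the zeros of $D$ in $\mm$ have sum at most $\ord D(0)$.

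Now $(w+\OO)\setminus\{0\}$ is a disjoint union of cosets $yV$. These give distinct zeros $\zeta_{x/y}$ of $D$, and by (\ref{eq:ordzeta})
$$\ord\zeta_{x/y}=q^{-M}\norm y\,\ord D(0)=\frac{\mu(yV)}{\mu(\OO)}\,\ord D(0).$$
These valuations already add up to $\ord D(0)$. So there is no other zero.
\end{proof}

\section{Products of torsion points over a hyperplane}\label{sec:hyperplanes}

In this section $\omega=d\pi$. Comparing linear coefficients in
$$[\pi^m](S)=\prod_{t\in A_m}(S+e(t))$$
gives $\prod_{0\ne t\in A_m}e(t)=\pi^m$. For $b\in\OO$ put
\begin{equation}\label{eq:Delta}
\Delta_m(b)=\prod_{0\ne t\in A_m}e(t)^{\kappa(\langle b,t\rangle)}=\pi^m\prod_{t\in A_m,\ \langle b,t\rangle=1}e(t)^{-p}.
\end{equation}

\begin{Proposition}\label{prop:hyperplane}
For $0\ne b\in\OO$ we have $\lim_{m\to\infty}\Delta_m(b)=b/\gamma$.
\end{Proposition}

\begin{proof}
Write $b=\sum b_j\pi^j$ with $b_j\in\FF_q$, and let $m>\ord b$. For $0\le j<m$ there is an $\FF_q$-linear polynomial $R_j(S)$ of degree $q^{m-1}$ with
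$$R_j(e(t))=\Res(\pi^jt\,d\pi)\qquad(t\in A_m).$$
Indeed, a scalar multiple of $\prod(S-e(t))$, taken over the kernel of this functional, will do. Let $r_j$ be the coefficient of $S$ in $R_j$.

Put $R=\sum_{j<m}b_jR_j$ and $T=R+R^p+R^{p^2}+\dots+R^{q/p}$. Then $T(e(t))=\langle b,t\rangle$ and $\deg T\le q^m/p$. The $q^m/p$ points $e(t)$ with $\langle b,t\rangle=1$ are roots of $T-1$, whose constant term is $-1$. So $T$ has degree $q^m/p$ and top coefficient $\beta=\prod_{\langle b,t\rangle=1}e(t)^{-1}$. Since $T^p-T$ vanishes on $e(A_m)$,
\begin{equation}\label{eq:ore}
T^p-T=\beta^p\,[\pi^m].
\end{equation}
Comparing coefficients of $S$, we obtain
\begin{equation}\label{eq:linear}
\Delta_m(b)=\beta^p\pi^m=-\sum_{j<m}b_jr_j.
\end{equation}

It remains to find the $r_j$. For $0\le i<m$ we have
$$[\pi^i](S)=\sum_{j=i}^{m-1}e(\pi^{i-j-1})R_j(S),$$
because both sides have degree less than $q^m$ and send $e(t)$ to $e(\pi^it)$ for $t\in A_m$. Put $v_{m-1-j}=-r_j/\pi^j$. Comparing coefficients of $S$ and dividing by $\pi^i$ gives $\sum_{n=0}^sh_nv_{s-n}=1$, where $s=m-1-i$. In other words,
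$$\sum_{s<m}v_sZ^s\equiv\frac1{(1-Z)h(Z)}\bmod Z^m.$$
So $v_s$ is the sum of the first $s+1$ coefficients of $1/h$. It does not depend on $m$, and it tends to $1/\gamma$ by \S\ref{sec:gamma}. By (\ref{eq:linear}),
$$\Delta_m(b)=\sum_{j<m}b_j\pi^jv_{m-1-j},$$
and this tends to $b/\gamma$.
\end{proof}

\section{The interpolation theorem}\label{sec:main}

\begin{Theorem}\label{thm:main}
Let $\Phi$ be a proper rational rigged virtual lattice.
\begin{enumerate}
\item[(i)] If $\Phi$ is effective and separable, then $\Phi$ is strictly interpolable.
\item[(ii)] In general, $p^s\Phi=\Phi_+-\Phi_-$ for some $s\ge0$ and some strictly interpolable $\Phi_+$ and $\Phi_-$. In particular, $\Phi$ is interpolable.
\end{enumerate}
\end{Theorem}

\noindent We first record the asymptotic form of the theorem, which is \cite[Cor.\ 6.1.1]{Catalan}.

\begin{Corollary}
Let $\Phi_\pm$ be as in \textup{(ii)}, yoked to $(F_\pm,\xi_\pm)$. Then
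$$\binom a{\Phi_\pm}_{\!+}=F_\pm\big(\xi_\pm,(\rho(a)^{-1}\xi_\pm)^{\norm a}\big)\qquad(\norm a\gg1).$$
\end{Corollary}

\begin{proof}
For large $\norm a$ the theta symbols vanish, and $\binom a{\Phi_\pm}=\binom a{\Phi_\pm}_+$ by (\ref{eq:small}). Take $b=1$ in (\ref{eq:shadow}).
\end{proof}

\subsection{Setting for the proof}
Until \S\ref{sec:end} we assume that $\Phi$ is proper, effective and separable.

\subsubsection{Normalizations}
Let $c\in k^\times$. Replacing $\omega$ by $c\omega$ replaces $\hat\Phi(x,y)$ by $\hat\Phi(cx,cy)$, by (\ref{eq:fourier}). By (\ref{eq:poisson}) and (\ref{eq:proper}), this multiplies the Catalan symbol by $c^{-\Theta(a,\Phi)}$. It multiplies the shadow Catalan symbol by $c^{-\Theta_\sh(a,F,\xi)}$. So we may assume that $\omega=d\pi$.

Replacing $\Phi(x,y)$ by $\Phi(cx,cy)$ replaces $\hat\Phi(x,y)$ by $\hat\Phi(x/c,y/c)$. The theta symbol is unchanged. So is the Catalan symbol, since its two halves are multiplied by $c^{-\Theta(a,\Phi)}$ and $c^{\Theta(a,\Phi)}$. Take $c$ small and split each $w+U$ into cosets of $c\OO$. We may thus assume that $\Phi$ is a combination of functions (\ref{eq:primitive}) with $U=\OO$.

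Choose $M\ge1$ so that all the $w$ which occur lie in $\pi^{-M}\OO$. Then $\Phi$ is a function on $k\times(k/\OO)$ supported in $k\times A_M$, and $\Theta(\cdot,\Phi)$ is invariant under $V$. Moreover $\hat\Phi(x,y)=0$ for $y\notin\OO$.

\subsubsection{The partial products}
For $n\ge M$ put
$$f_n=\prod_{\norm x\le q^n}\ \prod_{w\in A_M}(Q_w-P_x)^{\Phi(x,w)},$$
omitting the factors with exponent $0$. Finitely many factors remain. By (\ref{eq:proper}), the factor with $(x,w)=(0,0)$ is not among them. So $f_n$ is a nonzero meromorphic function on the disc $\mm$.

\begin{Proposition}\label{prop:leading}
Let $a\in k^\times$. If $\norm a\le q^{n-M}$, then $f_n$ has order $\Theta(a,\Phi)$ at $\zeta_a$. As $n\to\infty$, its leading coefficient there tends to $\sigma_a^{-1}\binom a\Phi$.
\end{Proposition}

\begin{proof}
Write $\theta=\Theta(a,\Phi)$ and $q^n/\norm a=q^m$, so that $m\ge M$. Sort the factors of $f_n$ by the class $t=w-x/a\in k/\OO$. Since $w\in A_m$, the condition $\norm x\le q^n$ is equivalent to $t\in A_m$. So the factors with a given $t\in A_m$ have total exponent
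$$\nu(t)=\sum_{x\in k}\Phi(x,x/a+t).$$
By Proposition~\ref{prop:factors}, the order of $f_n$ at $\zeta_a$ is $\nu(0)=\theta$, and $\sigma_a$ maps the leading coefficient to
\begin{equation}\label{eq:leading}
(\gamma/a)^\theta\binom a\Phi_{\!+}\ \prod_{0\ne t\in A_m}e(t)^{\nu(t)}.
\end{equation}

Put $g(b)=\norm a\hat\Phi(b/a,b)$. This function is supported on a finite subset of $\OO\setminus\{0\}$, by (\ref{eq:proper}), and its sum is $\theta$, by (\ref{eq:poisson}). By (\ref{eq:slice}) and (\ref{eq:Delta}), the last product in (\ref{eq:leading}) equals $\prod_b\Delta_m(b)^{g(b)}$. By Proposition~\ref{prop:hyperplane} it tends to
$$\prod_b(b/\gamma)^{g(b)}=(a/\gamma)^\theta\prod_b(b/a)^{g(b)}=(a/\gamma)^\theta\binom{1/a}{\hat\Phi}_{\!+}^{\norm a}.$$
Thus (\ref{eq:leading}) tends to $\binom a\Phi$.
\end{proof}

\begin{Proposition}\label{prop:limit}
On $\mm\setminus\{0\}$ the functions $f_n$ converge to a series $f\in C((X))$ with bounded coefficients. At each $\zeta_a$, the function $f$ has order $\Theta(a,\Phi)$ and leading coefficient $\sigma_a^{-1}\binom a\Phi$.
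\end{Proposition}

\begin{proof}
Let $d$ be the order of $\prod_{w\ne0}Q_w^{\Phi(0,w)}$ at $X=0$, and put
$$G=X^d\prod_{a\in k^\times/V}(X-\zeta_a)^{\Theta(a,\Phi)},\qquad E_n=f_n/G,\qquad\varrho_n=\norm\xi^{q^{M-n}}.$$
Since $\Phi$ is proper and effective, $G$ is a Laurent polynomial. We have $\norm\xi\le\varrho_n<1$ and $\varrho_n\to1$. The point $\zeta_a$ lies in the disc $\norm X\le\varrho_n$ exactly when $\norm a\le q^{n-M}$. By Propositions~\ref{prop:factors}(iii) and~\ref{prop:leading}, $E_n$ has neither zeros nor poles in that disc.

By Weierstrass preparation \cite[\S\S5.1--5.2]{BGR}, a quotient of convergent power series with neither zeros nor poles in a closed disc is a power series whose constant term strictly dominates on the disc. Thus
$$E_n=\sum_{i\ge0}\epsilon_{n,i}X^i,\qquad\norm{\epsilon_{n,i}}\varrho_n^i<\norm{\epsilon_{n,0}}\quad(i>0).$$
By Proposition~\ref{prop:leading}, each sequence $E_n(\zeta_a)$ has a nonzero limit. In particular $\norm{\epsilon_{n,0}}=\norm{E_n(\xi)}$ equals a constant $B>0$ for all large $n$. For such $n$, and for $z_j=\zeta_{\pi^j}=\xi^{q^j}$ with $j\ge0$, we have
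$$\Big\Vert\,\epsilon_{n,i}-z_j^{-i}\Big(E_n(z_j)-\sum_{l<i}\epsilon_{n,l}z_j^l\Big)\Big\Vert\le B\norm\xi^{-i-1}\norm{z_j}.$$
The bound is independent of $n$ and tends to $0$ as $j\to\infty$. By induction on $i$, each sequence $(\epsilon_{n,i})_n$ is therefore Cauchy.

Let $E$ be the coefficientwise limit of the $E_n$. We have $\norm{\epsilon_{n,i}}\le B\varrho_n^{-i}$ for large $n$, and $\varrho_n\to1$. So the coefficients of $E$ are bounded by $B$, and $E_n\to E$ uniformly on every closed disc of radius less than $1$. By Proposition~\ref{prop:leading}, the series $f=GE$ has the stated properties.
\end{proof}

\subsection{Proof of part (i)}
Let $j\ge0$. By Proposition~\ref{prop:limit}, the value of $f$ at $z_j=\xi^{q^j}\in K$ is either $0$ or
$$\binom{\pi^j}{\Phi}^{q^j}=\binom{\pi^j}{\Phi}_{\!+}^{q^j}\binom{\pi^{-j}}{\hat\Phi}_{\!+}.$$
This lies in $k$ because $\Phi$ is separable. The coefficient of $X^d$ in $f$ is $\lim_jz_j^{-d}f(z_j)$, so it lies in the complete field $K$. Subtracting that term and repeating, we find that all coefficients of $f$ lie in $K$. They are bounded, so
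$$f\in\OO_K[[X]][X^{-1},\xi^{-1}].$$
Since $\OO_K=\FF_q[[\xi]]$, this says that $f=F(X,\xi)$ for some $F\in\Lambda$. By Proposition~\ref{prop:criterion}, $(F,\xi)$ is an interpolating gadget yoked to $\Phi$. This also proves formula (\ref{eq:intro}) and, through (\ref{eq:taylor}), Theorem~\ref{thm:intro}.\qed

\subsection{Proof of part (ii)}\label{sec:end}
Now let $\Phi$ be any proper rational rigged virtual lattice. For $m\ge1$ put
$$L=\bigoplus_{i>m}\FF_q\pi^{-i},\qquad\Psi(x,y)=\big(\one_{\pi^m+L}(x)-\one_{\pi^{-m}+L}(x)\big)\one_\OO(y).$$
For $0\ne x\in L$ we have $\norm{\pi^m+x}=\norm{\pi^{-m}+x}$, so these two points cancel in the theta symbol. Hence $\Theta(\cdot,\Psi)$ is the indicator function of the set $q^{-m}\le\norm a<q^m$.

The function $\Theta(\cdot,\Phi)$ is bounded with compact support. So for large integers $m$ and $N$, both $\Phi+N\Psi$ and $N\Psi$ are proper and effective. For large $s$,
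$$\Phi_+=p^s(\Phi+N\Psi)\qquad\text{and}\qquad\Phi_-=p^sN\Psi$$
are also separable. By part (i) they are strictly interpolable, and their difference is $p^s\Phi$.\qed

\end{document}
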